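\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Le}{\mathcal{L}}

\begin{document}

\title[Distillability under bosonic symmetry]{Every NPT state on the symmetric subspace is distillable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum states with non-positive partial transpose (NPT) can be undistillable, as Faisal recently showed. We prove that this never happens for two bosons: in every dimension, a state supported on the symmetric subspace of $\C^d\otimes\C^d$ is distillable if and only if it is NPT. If the partial transpose has smallest eigenvalue $-\varepsilon<0$, then a single local filter, applied by both parties to $n$ copies, produces a Bell state with infidelity below $2e^{-2\varepsilon n}$. The resulting number of copies, of order $1/\varepsilon$, is optimal, and no fixed number of copies decides distillability even for two qutrits. The proof rests on a single-copy inequality that holds for all undistillable states. We apply the method to solve the tensor-stable positivity problem for linear maps with symmetric Kraus operators, and to characterize distillability of all mixtures of Dicke states, for any number of qudits and any distribution of the qudits among the parties.
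\end{abstract}

\maketitle

\section{Introduction}

Most applications of entanglement require nearly pure Bell states, while the states available in practice are mixed. A bipartite state is \emph{distillable} if local operations and classical communication (LOCC) can extract Bell states from many copies of it. States with positive partial transpose (PPT) are never distillable \cite{HHH98}. Deciding which of the remaining states, the NPT states, are distillable is one of the central problems of entanglement theory \cite{DSSTT00,DCLB00,HRZ22}. It is hard because the number of copies is unbounded \cite{Wat04}.

For a class of states, let us say that \emph{NPT=DIST holds} if all its NPT members are distillable. This is known for two qubits \cite{HHH97}, for $\C^2\otimes\C^d$ \cite{DCLB00}, for isotropic states \cite{HH99}, for Gaussian states \cite{GDCZ01}, and for states of rank at most four \cite{CD16}. It fails in general: Faisal \cite{Fai26} has constructed undistillable NPT Werner states in every local dimension $d\geq3$. The one-copy test is not the right criterion either, even in the canonical family of \cite{DSSTT00}, as shown in \cite{TCH26}. It is therefore natural to ask which structural assumptions make distillability decidable from a single copy.

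Symmetry is the usual source of such assumptions. Park, Jung, Park and Youn \cite{PJPY23} developed a general method for deciding when the PPT criterion characterizes \emph{separability} under a local group symmetry. Here we ask when it characterizes \emph{undistillability}, and the symmetry we use is the exchange of the two parties. Let $F$ be the flip on $\C^d\otimes\C^d$. We call a state $\rho$ \emph{bosonic} if
\begin{equation}
F\rho=\rho,
\end{equation}
that is, if $\rho$ is supported on the symmetric subspace. Examples are the two-particle marginals of bosonic systems, the states of $2N$ bosons cut into two halves, and the outputs of a balanced beam splitter with one vacuum input. The class has about $d^4/4$ real parameters and contains PPT entangled states \cite{TG09}. See \cite{MMRTS25} for a survey. Its distillability has so far been studied family by family. Watrous \cite{Wat04} treated a one-parameter family of bosonic states, and the recent papers \cite{SCW25,LSCL26} investigate particular two-qutrit bosonic states of rank five.

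Our main result settles the question for the whole class (Theorem \ref{thm-main}). For a bosonic state $\rho$ in any dimension, the following statements are equivalent:
\begin{itemize}
\item $\rho$ is distillable.
\item $\rho$ is NPT.
\item $\Tr(\rho(H\otimes H))<0$ for some Hermitian matrix $H$.
\end{itemize}
The equivalence of the last two is due to T\'oth and G\"uhne \cite{TG09}; what is new is that they imply the first. Moreover, if $-\varepsilon$ is the smallest eigenvalue of the partial transpose, then $\lceil(\ln2)/(2\varepsilon)\rceil$ copies suffice, whatever the dimension. This is a many-copy phenomenon: for every $n$ there is a distillable bosonic state of two qutrits that is not distillable with $n$ copies (Corollary \ref{cor-qutrit}).

The main tool, proved in Section \ref{sec-criterion}, needs no symmetry. Every undistillable state on $\C^d\otimes\C^d$ satisfies
\begin{equation}\label{eq-intro}
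|\Tr(F\rho(X\otimes Y))|^2\leq\Tr(\rho(X\otimes X))\,\Tr(\rho(Y\otimes Y))
\end{equation}
for all positive semidefinite $X$ and $Y$ (Theorem \ref{thm-criterion}). For $X$ and $Y$ of rank one, this is an ordinary one-copy condition. To reach general $X$ and $Y$, we replace them by Gaussian random vectors. The replacement loses a constant factor that does not depend on the dimension, and so the loss disappears on tensor powers. Random tensors were combined with tensor powers in a similar spirit by Aubrun and M\"uller-Hermes in their study of tensor norms \cite{AM21}.

In Section \ref{sec-bosonic} we prove the main theorem and draw consequences for quantum channels and beam splitters. We also consider the question of M\"uller-Hermes, Reeb and Wolf \cite{MRW16}, whether a linear map with all tensor powers positive must be completely positive or completely copositive. We prove that the answer is yes for all maps of the form
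\begin{equation}\label{eq-symKraus}
\Le(Z)=\sum_i c_iK_iZK_i^*,\qquad c_i\in\mathbb{R},\quad K_i^T=K_i
\end{equation}
(Theorem \ref{thm-tsp}). In Section \ref{sec-group} we add a local group symmetry. This gives a complete description of distillability for mixtures of Dicke states, including unbalanced cuts and more than two parties (Theorem \ref{thm-dicke}).

We do not determine the distillability threshold of Werner states, and we do not solve the tensor-stable positivity problem for general maps. Both problems remain open.

\section{Preliminaries}

\subsection{Distillability and PPT property}

Hilbert spaces are finite-dimensional, except in Corollary \ref{cor-optics}. For an operator $W$ on $H_A\otimes H_B$, we write $W^\Gamma$ for its partial transpose on the second factor. We always regard $W^{\otimes n}$ as a bipartite operator on $H_A^{\otimes n}\otimes H_B^{\otimes n}$. We fix the Bell vector and its projection
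\begin{equation}
|\psi\ra=\tfrac1{\sqrt2}(|01\ra+|10\ra),\qquad \Psi=|\psi\ra\la\psi|.
\end{equation}

A state $\rho$ is \emph{$n$-distillable} if there are linear maps $A:\C^2\to H_A^{\otimes n}$ and $B:\C^2\to H_B^{\otimes n}$ such that the two-qubit operator
\begin{equation}\label{eq-filter}
(A\otimes B)^*\rho^{\otimes n}(A\otimes B)
\end{equation}
is NPT. Equivalently, $\la\xi|(\rho^\Gamma)^{\otimes n}|\xi\ra<0$ for some vector $\xi$ of Schmidt rank at most two. After rescaling, $A^*$ and $B^*$ are Kraus operators of local measurements, so we call them \emph{filters}. We use the criterion of \cite{HHH98}: \emph{a state has positive distillable entanglement under two-way LOCC if and only if it is $n$-distillable for some $n$.} Such a state is called distillable. In particular, distillable states are NPT.

A Hermitian operator $W$ is \emph{block-positive} if $\la x\otimes y|W|x\otimes y\ra\geq0$ for all $x$ and $y$. This property is preserved by the operations $W\mapsto(A\otimes B)^*W(A\otimes B)$, by averages and by limits. A nonzero block-positive operator has positive trace. The \emph{Choi matrix} of a linear map $\Le:M_d(\C)\to M_d(\C)$ is
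\begin{equation}
C_\Le=\frac1d\sum_{i,j=1}^d e_{ij}\otimes\Le(e_{ij}).
\end{equation}
The map $\Le$ is completely positive (CP) if and only if $C_\Le\geq0$, and it is completely copositive (CCP) if and only if $C_\Le^\Gamma\geq0$. Its tensor power $\Le^{\otimes n}$ is positive if and only if $C_\Le^{\otimes n}$ is block-positive.

\subsection{Bosonic operators}

Let $F(x\otimes y)=y\otimes x$ on $\C^d\otimes\C^d$, and let $\Pi_\pm=(I\pm F)/2$. A Hermitian operator $W$ is \emph{flip-invariant} if $FWF=W$, and it is \emph{bosonic} if $FW=W$. Bosonic operators are flip-invariant, but the converse is false. We associate two bilinear forms with $W$:
\begin{equation}
p_W(X,Y)=\Tr(W(X\otimes Y)),\qquad f_W(X,Y)=\Tr(FW(X\otimes Y)).
\end{equation}
If $W$ is bosonic, these forms coincide and are symmetric. The following observation is from \cite{TG09} in the bosonic case. We include the short proof.

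\begin{lemma}\label{lem-TG}
If $W$ is flip-invariant, then the smallest eigenvalue of $W^\Gamma$ is
\begin{equation}
\lambda_{\min}(W^\Gamma)=\min\{f_W(H,H):H=H^*,\ \Tr(H^2)=1\}.
\end{equation}
\end{lemma}

\begin{proof}
For $C\in M_d(\C)$, put $|C\ra=\sum_{i,j}C_{ij}|ij\ra$. Then
\begin{equation}
(|C\ra\la C|)^\Gamma=\sum_{i,j,k,l}C_{ij}\overline{C_{kl}}\,|il\ra\la kj|=(C\otimes C^*)F,
\end{equation}
so $\la C|W^\Gamma|C\ra=f_W(C,C^*)$. Write $C=H+iK$ with $H$ and $K$ Hermitian. Flip-invariance makes $f_W$ symmetric, and therefore $f_W(C,C^*)=f_W(H,H)+f_W(K,K)$. Since $\la C|C\ra=\Tr(H^2)+\Tr(K^2)$, the claim follows.
\end{proof}

\subsection{Gaussian filtering operation}

Let $g\in\C^D$ have independent standard complex Gaussian entries, and let $Z\in M_D(\C)$ be positive semidefinite. We call $u=Z^{1/2}g$ a \emph{Gaussian vector with covariance $Z$}. Its distribution is invariant under $u\mapsto e^{i\theta}u$. The identities $\E[g_i\overline{g_k}]=\delta_{ik}$ and $\E[g_ig_j\overline{g_kg_l}]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ give
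\begin{equation}\label{eq-wick}
\E\,|u\ra\la u|=Z,\qquad \E\,|u\otimes u\ra\la u\otimes u|=(Z\otimes Z)(I+F_D),
\end{equation}
where $F_D$ is the flip on $\C^D\otimes\C^D$.

Now fix positive semidefinite $X,Y\in M_d(\C)$ and $n\geq1$. Let $u,v\in(\C^d)^{\otimes n}$ be independent Gaussian vectors with covariances $X^{\otimes n}$ and $Y^{\otimes n}$. They are sampled in the full space $(\C^d)^{\otimes n}$, and not copy by copy. For a Hermitian operator $W$ on $\C^d\otimes\C^d$, define
\begin{equation}\label{eq-G}
V=|u\ra\la0|+|v\ra\la1|,\qquad \G^{X,Y}_n(W)=\E\left[(V\otimes V)^*W^{\otimes n}(V\otimes V)\right].
\end{equation}

\begin{proposition}\label{prop-gauss}
Write $p=p_W$ and $f=f_W$. In the basis $|00\ra,|01\ra,|10\ra,|11\ra$, we have
\begin{equation}\label{eq-matrix}
\G_n^{X,Y}(W)=
\begin{bmatrix}
a_n(X)&0&0&0\\
0&p(X,Y)^n&\overline{f(X,Y)}^{\,n}&0\\
0&f(X,Y)^n&p(Y,X)^n&0\\
0&0&0&a_n(Y)
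\end{bmatrix},
\end{equation}
where $a_n(Z)=p(Z,Z)^n+f(Z,Z)^n$.
\end{proposition}

\begin{proof}
The map $V\otimes V$ sends the four basis vectors to $u\otimes u$, $u\otimes v$, $v\otimes u$ and $v\otimes v$. Invariance under $u\mapsto e^{i\theta}u$ accounts for all the zero entries.

The flip on $(\C^d)^{\otimes n}\otimes(\C^d)^{\otimes n}$ is $F^{\otimes n}$. Hence \eqref{eq-wick} gives
\begin{equation}
\E\la u\otimes u|W^{\otimes n}|u\otimes u\ra=\Tr\left(W^{\otimes n}(X\otimes X)^{\otimes n}(I+F^{\otimes n})\right)=a_n(X),
\end{equation}
and likewise for $v\otimes v$. By independence, $\E|u\otimes v\ra\la u\otimes v|=(X\otimes Y)^{\otimes n}$. It follows that
\begin{align}
\E\la u\otimes v|W^{\otimes n}|u\otimes v\ra&=p(X,Y)^n,\\
\E\la v\otimes u|W^{\otimes n}|u\otimes v\ra&=\E\la u\otimes v|(FW)^{\otimes n}|u\otimes v\ra=f(X,Y)^n.
\end{align}
The remaining two entries are obtained by exchanging $u$ and $v$, and from the fact that $\G_n^{X,Y}(W)$ is Hermitian.
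\end{proof}

\section{A criterion for many-copy distillability}\label{sec-criterion}

The useful feature of \eqref{eq-matrix} is that $a_n(X)$ consists of only two $n$-th powers. Sampling each copy separately would have produced $(p(X,X)+f(X,X))^n$ instead, which for a bosonic state is larger by a factor $2^{n-1}$. This saving leads to the following criterion, which applies to arbitrary states.

\begin{theorem}\label{thm-criterion}
Let $\rho$ be a state on $\C^d\otimes\C^d$, and let $X,Y\in M_d(\C)$ be positive semidefinite. If
\begin{equation}\label{eq-ncond}
|f_\rho(X,Y)|^{2n}>4\,\big(p_\rho(X,X)\,p_\rho(Y,Y)\big)^n,
\end{equation}
then $\rho$ is $n$-distillable. Consequently, every undistillable state satisfies \eqref{eq-intro} for all $X,Y\geq0$.
\end{theorem}

\begin{proof}
For $Z\geq0$, the operators $(Z\otimes Z)(I\pm F)$ are positive semidefinite. Therefore $|f_\rho(Z,Z)|\leq p_\rho(Z,Z)$, and
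\begin{equation}
0\leq a_n(Z)\leq2\,p_\rho(Z,Z)^n.
\end{equation}
By Proposition \ref{prop-gauss}, the principal minor of $\G_n^{X,Y}(\rho)^\Gamma$ indexed by $|00\ra$ and $|11\ra$ equals
\begin{equation}
a_n(X)a_n(Y)-|f_\rho(X,Y)|^{2n}.
\end{equation}
This is negative by \eqref{eq-ncond}, so $\G_n^{X,Y}(\rho)$ is NPT. An average of PPT operators is PPT. Hence $(V\otimes V)^*\rho^{\otimes n}(V\otimes V)$ is NPT for some realization of $V$, and $\rho$ is $n$-distillable.

Finally, if \eqref{eq-intro} fails, then \eqref{eq-ncond} holds for all large $n$.
\end{proof}

\begin{remark}
Theorem \ref{thm-criterion} has an interpretation in the language of private states \cite{HHHO05}. The mixed operators $X$ and $Y$ act as a shield, and the flip is the twisting that hides the coherence $f_\rho(X,Y)$. A general twisting cannot be undone by LOCC, since some PPT states contain secret key. The flip can be undone by a common random projection, at a cost that is independent of the size of the shield.
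\end{remark}

The criterion also yields \emph{linear} witnesses of distillability. They show that an undistillable NPT flip-invariant state must have weight on the antisymmetric subspace.

\begin{corollary}\label{cor-witness}
Let $\rho$ be an undistillable state on $\C^d\otimes\C^d$.
\begin{enumerate}
\item For every Hermitian matrix $H$ with $-I\leq H\leq I$,
\begin{equation}
\Tr\big(\rho\,(\Pi_-+\Pi_+(H\otimes H))\big)\geq0.
\end{equation}
\item If $\rho$ is flip-invariant, then $\lambda_{\min}(\rho^\Gamma)\geq-2\Tr(\rho\,\Pi_-)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $X=I+H$ and $Y=I-H$. The Hermitian part of $(X\otimes Y)F$ is $\frac12(X\otimes Y+Y\otimes X)F=(I-H\otimes H)F$. Theorem \ref{thm-criterion} and the AM--GM inequality give
\begin{align}
\Tr(\rho(I-H\otimes H)F)&=\operatorname{Re}f_\rho(X,Y)\\
&\leq\tfrac12\big(p_\rho(X,X)+p_\rho(Y,Y)\big)=\Tr(\rho(I+H\otimes H)).\nonumber
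\end{align}
Rearranging proves the claim.

(2) If $H=H^*$ and $\Tr(H^2)=1$, then $-I\leq H\leq I$ and $\Pi_-(H\otimes H)\leq\Pi_-$. By (1),
\begin{equation}
f_\rho(H,H)=\Tr(\rho\,\Pi_+(H\otimes H))-\Tr(\rho\,\Pi_-(H\otimes H))\geq-2\Tr(\rho\,\Pi_-).
\end{equation}
Now apply Lemma \ref{lem-TG}.
\end{proof}

\section{NPT=DIST holds for bosonic quantum states}\label{sec-bosonic}

We now state the main theorem.

\begin{theorem}\label{thm-main}
Let $\rho$ be a bosonic state on $\C^d\otimes\C^d$. The following are equivalent.
\begin{enumerate}
\item $\rho$ is distillable.
\item $\rho$ is NPT.
\item $\Tr(\rho(H\otimes H))<0$ for some Hermitian $H\in M_d(\C)$.
\end{enumerate}
Suppose that these conditions hold, and put $\varepsilon=-\lambda_{\min}(\rho^\Gamma)$. Then $\rho$ is $n$-distillable for every $n\geq(\ln2)/(2\varepsilon)$. Moreover, for every $n\geq1$ there is a linear map $V:\C^2\to(\C^d)^{\otimes n}$ such that $\tau=(V\otimes V)^*\rho^{\otimes n}(V\otimes V)$ is nonzero and
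\begin{equation}\label{eq-fidelity}
\frac{\la\psi|\tau|\psi\ra}{\Tr\tau}>1-2e^{-2\varepsilon n}.
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis cannot be weakened to flip-invariance, because the undistillable NPT Werner states of \cite{Fai26} are flip-invariant. Note also that \eqref{eq-fidelity} is the fidelity conditioned on the success of the filters. We make no claim about the optimal distillation rate.
\end{remark}

The proof has two steps. We carry them out for block-positive operators, since this generality is needed in Section \ref{sec-tsp}.

\medskip
[{\bf Step 1}] We first turn a negative eigenvalue of the partial transpose into a reversed Cauchy--Schwarz inequality between \emph{positive semidefinite} matrices.

\begin{lemma}\label{lem-pair}
Let $W$ be bosonic and block-positive, with $\Tr W=1$ and $\lambda_{\min}(W^\Gamma)=-\varepsilon<0$. Then there are $X,Y\geq0$ such that
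\begin{equation}\label{eq-pair}
p_W(X,Y)=1+\varepsilon,\qquad p_W(X,X),\,p_W(Y,Y)\in[0,1-\varepsilon].
\end{equation}
\end{lemma}

\begin{proof}
Since $f_W=p_W$, Lemma \ref{lem-TG} provides a Hermitian $H$ with $\Tr(H^2)=1$ and $p_W(H,H)=-\varepsilon$. Then $I\pm H\geq0$, and the symmetry of $p_W$ gives $p_W(I+H,I-H)=1+\varepsilon$. The numbers
\begin{equation}
a=p_W(I+H,I+H),\qquad b=p_W(I-H,I-H)
\end{equation}
are nonnegative by block-positivity, and $a+b=2(1-\varepsilon)$.

Put $X=t(I+H)$ and $Y=t^{-1}(I-H)$, where $t>0$ is chosen as follows. If $ab>0$, take $t^2=\sqrt{b/a}$, so that $t^2a=t^{-2}b=\sqrt{ab}\leq1-\varepsilon$. If $a=0$, take $t^2=2$. If $a>0$ and $b=0$, take $t^2=1/2$. In each case \eqref{eq-pair} holds.
\end{proof}

[{\bf Step 2}] We then amplify this inequality by Gaussian filtering. For $W$, $X$ and $Y$ as in Lemma \ref{lem-pair}, Proposition \ref{prop-gauss} reads
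\begin{equation}\label{eq-bell}
\frac{\G_n^{X,Y}(W)}{2(1+\varepsilon)^n}=\Psi+r^n|00\ra\la00|+s^n|11\ra\la11|,
\end{equation}
where $r=p_W(X,X)/(1+\varepsilon)$ and $s=p_W(Y,Y)/(1+\varepsilon)$ satisfy
\begin{equation}\label{eq-rs}
0\leq r,s\leq\frac{1-\varepsilon}{1+\varepsilon}<e^{-2\varepsilon}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
The implication $(1)\Rightarrow(2)$ holds for every state, and $(2)\Leftrightarrow(3)$ follows from Lemma \ref{lem-TG}.

Assume (2), and choose $X,Y$ by Lemma \ref{lem-pair} with $W=\rho$. Since $f_\rho=p_\rho$, condition \eqref{eq-ncond} says that $4(rs)^n<1$. By \eqref{eq-rs}, this holds whenever $n\geq(\ln2)/(2\varepsilon)$. Theorem \ref{thm-criterion} shows that $\rho$ is $n$-distillable for all such $n$, which proves (1).

For the last assertion, put $\delta=2e^{-2\varepsilon n}$, and let $\tau_V=(V\otimes V)^*\rho^{\otimes n}(V\otimes V)$ for the random map $V$ in \eqref{eq-G}. By \eqref{eq-bell} and \eqref{eq-rs},
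\begin{equation}
\frac{\E\left[\Tr((I-\Psi)\tau_V)-\delta\Tr\tau_V\right]}{2(1+\varepsilon)^n}=r^n+s^n-\delta(1+r^n+s^n)<0.
\end{equation}
So some realization of $V$ satisfies $\Tr((I-\Psi)\tau_V)<\delta\Tr\tau_V$. For this $V$, the operator $\tau_V$ is nonzero and \eqref{eq-fidelity} holds.
\end{proof}

\subsection{The number of copies}

By Theorem \ref{thm-main}, infidelity $\delta$ is reached with $\lceil\frac1{2\varepsilon}\ln\frac2\delta\rceil$ copies. A standard comparison with a nearby PPT operator shows that the dependence on both $\varepsilon$ and $\delta$ has the right order, as long as the state is bounded below on the symmetric subspace.

\begin{proposition}\label{prop-lower}
Let $\rho$ be a bosonic state with $\rho\geq\lambda\Pi_+$ for some $\lambda>0$, and suppose that $\lambda_{\min}(\rho^\Gamma)=-\varepsilon<0$. If a probabilistic LOCC protocol turns $\rho^{\otimes n}$ into a two-qubit state $\tau$ with $\la\psi|\tau|\psi\ra\geq1-\delta$, where $0<\delta<1/2$, then
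\begin{equation}
n\geq\frac{\lambda}{2\varepsilon}\ln\frac{1-\delta}{\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Since $F^\Gamma\geq0$, we have $(2\Pi_+)^\Gamma\geq I$. Hence $\sigma=\rho+2\varepsilon\Pi_+$ is PPT, and $\rho\leq\sigma\leq(1+2\varepsilon/\lambda)\rho$. We can write $\tau=\mathcal S(\rho^{\otimes n})$, where $\mathcal S$ is a sum of maps of the form \eqref{eq-filter}. Then $\tau'=\mathcal S(\sigma^{\otimes n})$ is PPT and satisfies $\tau\leq\tau'\leq e^{2\varepsilon n/\lambda}\tau$. Because $(I-2\Psi)^\Gamma\geq0$, we obtain
\begin{equation}
1-\delta\leq\Tr(\Psi\tau')\leq\Tr((I-\Psi)\tau')\leq e^{2\varepsilon n/\lambda}\,\delta.
\end{equation}
Taking logarithms proves the claim.
\end{proof}

Even to produce \emph{some} two-qubit entanglement, no fixed number of copies is enough. For $0\leq t\leq2$, let $\rho_t$ be the bosonic state on $\C^3\otimes\C^3$ that is proportional to
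\begin{equation}\label{eq-qutrit}
\sum_{j}P_{jj}|jj\ra\la jj|+\sum_{j<k}P_{jk}(|jk\ra+|kj\ra)(\la jk|+\la kj|),
\end{equation}
where
\begin{equation}
P=P(t)=\begin{bmatrix}3&2&1\\2&2-t&2\\1&2&3\end{bmatrix}.
\end{equation}

\begin{corollary}\label{cor-qutrit}
The state $\rho_t$ is distillable for all $0<t\leq2$. For every $n$ there is $t_n>0$ such that $\rho_t$ is not $n$-distillable when $0<t\leq t_n$.
\end{corollary}

The proof is in Appendix \ref{sec-app}. Watrous \cite{Wat04} gave the first examples of this behavior, on $\C^9\otimes\C^9$. The dimension in Corollary \ref{cor-qutrit} is the smallest possible, since NPT states on $\C^2\otimes\C^d$ are $1$-distillable \cite{DCLB00}. The corollary also shows that \eqref{eq-intro} does not follow from $n$-copy undistillability for any fixed $n$.

\subsection{Quantum channels and beam splitters}

The vector $\sum_i|i\ra\otimes K|i\ra$ is symmetric exactly when $K^T=K$. By the spectral theorem, a linear map therefore has a bosonic Choi matrix if and only if it has the form \eqref{eq-symKraus}.

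\begin{corollary}
A quantum channel $\Phi(Z)=\sum_iK_iZK_i^*$ with $K_i^T=K_i$ has positive two-way assisted quantum capacity if and only if $C_\Phi$ is NPT.
\end{corollary}

\begin{proof}
If $C_\Phi$ is NPT, the parties can use $\Phi$ to share copies of $C_\Phi$, distill them by Theorem \ref{thm-main}, and teleport. If $C_\Phi$ is PPT, then $\Phi$ and LOCC generate only PPT states.
\end{proof}

Next, let $\mathcal F$ be the Fock space of $m$ optical modes. Let $\hat N$ be the total photon number, and let $P_k$ be the projection onto the subspace where $\hat N\leq k$. A beam splitter with vacuum in its second input is the isometry $U:\mathcal F\to\mathcal F\otimes\mathcal F$ given on coherent states by
\begin{equation}
U|\alpha\ra=|\alpha\cos\theta\ra\otimes|\alpha\sin\theta\ra,\qquad\alpha\in\C^m,
\end{equation}
where $0<\theta<\pi/2$. We call a state on $\mathcal F\otimes\mathcal F$ NPT if one of its compressions by $P_k\otimes P_k$ is NPT.

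\begin{corollary}\label{cor-optics}
For any number of modes and any input state $\sigma$, Gaussian or not, the output $U\sigma U^*$ is distillable whenever it is NPT.
\end{corollary}

\begin{proof}
Choose $k$ such that the compression is NPT. Put $A=(\cos\theta)^{-\hat N}P_k$ and $B=(\sin\theta)^{-\hat N}P_k$. Then $(A\otimes B)U|\alpha\ra$ is a multiple of $P_k|\alpha\ra\otimes P_k|\alpha\ra$. Coherent states span a dense subspace, so the range of $(A\otimes B)U$ consists of symmetric vectors. Thus the filters $A$ and $B$ turn $U\sigma U^*$ into a multiple of a finite-dimensional bosonic state. This state is NPT because $A$ and $B$ are invertible on $P_k\mathcal F$, and Theorem \ref{thm-main} applies.
\end{proof}

\subsection{Tensor-stable positive maps}\label{sec-tsp}

A linear map $\Le$ is \emph{tensor-stable positive} if $\Le^{\otimes n}$ is positive for every $n$. All CP maps and all CCP maps have this property, and it is not known whether there are others. It was shown in \cite{MRW16} that there are no others when the input or the output is a qubit. We follow the strategy of that paper, which is to distill the Choi matrix itself. This is possible here because Steps 1 and 2 used only block-positivity.

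\begin{theorem}\label{thm-tsp}
Let $\Le:M_d(\C)\to M_d(\C)$ be of the form \eqref{eq-symKraus}. Then $\Le$ is tensor-stable positive if and only if it is CP or CCP.
\end{theorem}

\begin{proof}
Suppose that $\Le$ is tensor-stable positive and not CCP. Then $W=C_\Le/\Tr C_\Le$ satisfies the hypotheses of Lemma \ref{lem-pair}, and every tensor power of $W$ is block-positive. We must show that $W\geq0$.

Take $X,Y$ from Lemma \ref{lem-pair}, and fix $k$ with $2^k\geq d$. The operator $\G_n^{X,Y}(W)^{\otimes k}\otimes W$ is an average of locally filtered versions of $W^{\otimes(nk+1)}$, so it is block-positive. Dividing by $(2(1+\varepsilon)^n)^k$ and letting $n\to\infty$, we see from \eqref{eq-bell} that $\Psi^{\otimes k}\otimes W$ is block-positive.

Let $\xi\in\C^d\otimes\C^d$. The vector $\psi^{\otimes k}$ has Schmidt rank $2^k\geq d$, so $\xi=(A\otimes B)\psi^{\otimes k}$ for some linear maps $A,B:(\C^2)^{\otimes k}\to\C^d$. Put
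\begin{equation}
x=\sum_{z\in\{0,1\}^k}|z\ra\otimes A|z\ra,\qquad y=\sum_{z\in\{0,1\}^k}|z\ra\otimes B|z\ra.
\end{equation}
Since $\psi$ has real coefficients, contracting $x\otimes y$ with $\la\psi^{\otimes k}|$ on the qubits gives $\xi$. Therefore
\begin{equation}
\la\xi|W|\xi\ra=\la x\otimes y|\Psi^{\otimes k}\otimes W|x\otimes y\ra\geq0.
\end{equation}
Hence $\Le$ is CP. The converse is clear.
\end{proof}

\section{The problem NPT=DIST for bosons with local group symmetries}\label{sec-group}

A local group symmetry makes Theorem \ref{thm-main} explicit. In Section \ref{sec-dicke} it also allows us to pass from two equal halves to arbitrary cuts.

\subsection{Mixtures of Dicke states}\label{sec-dicke}

For $m\in\mathbb Z_{\geq0}^d$, write $|m|=\sum_jm_j$. A string over $\{1,\dots,d\}$ has \emph{type} $m$ if it contains each letter $j$ exactly $m_j$ times. Let $|D_m\ra\in(\C^d)^{\otimes|m|}$ be the sum of the basis vectors indexed by the strings of type $m$. We consider the states
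\begin{equation}\label{eq-dicke}
\rho=\sum_{|m|=N}w_m|D_m\ra\la D_m|,\qquad w_m\geq0.
\end{equation}
They are exactly the states on the symmetric subspace of $(\C^d)^{\otimes N}$ that commute with $U^{\otimes N}$ for all diagonal unitaries $U$. For $0\leq c\leq N/2$ and $\gamma\in\mathbb Z_{\geq0}^d$ with $|\gamma|=N-2c$, define the Hankel matrix
\begin{equation}
M_{c,\gamma}=\big[w_{\gamma+\kappa+\kappa'}\big]_{|\kappa|=|\kappa'|=c}.
\end{equation}
Matrices of this kind are known to govern the PPT property of \eqref{eq-dicke}; see \cite{Yu16,TAQLS18,MMRTS25}. We show that they govern distillability as well.

\begin{theorem}\label{thm-dicke}
Let $\rho$ be as in \eqref{eq-dicke}. Suppose that Alice holds $a$ particles and Bob holds $b$ particles, where $1\leq a\leq b$ and $a+b\leq N$. Any remaining particles are distributed arbitrarily among other parties. The following are equivalent.
\begin{enumerate}
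\item Bell states between Alice and Bob can be distilled from $\rho$ by LOCC among all the parties.
\item $\rho$ is NPT across the cut between Alice and everyone else.
\item Some matrix $M_{c,\gamma}$ with $1\leq c\leq a$ is not positive semidefinite.
\end{enumerate}
In particular, NPT=DIST holds for the states \eqref{eq-dicke} across every bipartite cut.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ A protocol as in (1) also distills $\rho$ across the cut between Alice and everyone else.

$(2)\Rightarrow(3)$ Let $(|\mu\ra)_{|\mu|=k}$ be an orthonormal basis of an auxiliary space, and define $E_k|\mu\ra=|D_\mu\ra$. The map $E_k$ is injective and has real entries. We have
\begin{equation}
|D_m\ra=\sum_{\mu+\nu=m,\ |\mu|=a}|D_\mu\ra\otimes|D_\nu\ra.
\end{equation}
It follows that $\rho^\Gamma=(E_a\otimes E_{N-a})\,Q\,(E_a\otimes E_{N-a})^*$, where
\begin{equation}\label{eq-Q}
\la\mu,\nu|Q|\mu',\nu'\ra=\begin{cases}w_{\mu+\nu'}&\text{if }\mu-\nu=\mu'-\nu',\\0&\text{otherwise.}\end{cases}
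\end{equation}
Thus $\rho$ is NPT if and only if $Q$ is not positive semidefinite.

The matrix $Q$ is block diagonal, with blocks indexed by $\eta=\mu-\nu$. Let $\eta_+$ and $\eta_-$ be the positive and negative parts of $\eta$. The pairs $(\mu,\nu)$ in the block $\eta$ are $(\eta_++\kappa,\eta_-+\kappa)$, where $\kappa\in\mathbb Z_{\geq0}^d$ and $|\kappa|=c:=a-|\eta_+|$. So this block equals $M_{c,\eta_++\eta_-}$. The blocks with $c=0$ are nonnegative numbers, and (3) follows.

$(3)\Rightarrow(1)$ Alice and Bob each keep $c$ particles. The other $N-2c$ particles are measured in the standard basis, and the outcomes are announced. If the outcome string has type $\gamma$, the remaining unnormalized state is
\begin{equation}
\sigma=\sum_{|m|=2c}w_{\gamma+m}|D_m\ra\la D_m|.
\end{equation}
This outcome has positive probability because $M_{c,\gamma}\neq0$. The operator $\sigma$ is bosonic on $(\C^d)^{\otimes c}\otimes(\C^d)^{\otimes c}$. When \eqref{eq-Q} is applied to $\sigma$, the block $\eta=0$ is $M_{c,\gamma}$, so $\sigma$ is NPT. By Theorem \ref{thm-main}, it is distillable.
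\end{proof}

Suppose, for example, that each of $N$ parties holds one particle. Bell states between all pairs yield GHZ states, and conversely. So GHZ states can be distilled from \eqref{eq-dicke} if and only if one of the $d\times d$ matrices $[w_{\gamma+e_i+e_j}]_{i,j}$ with $|\gamma|=N-2$ has a negative eigenvalue. Here $e_1,\dots,e_d$ is the standard basis of $\mathbb Z^d$.

\begin{remark}
For an arbitrary state of $N$ bosons, Theorem \ref{thm-main} applies to the marginal of any two groups of equal size. For instance, let $H_i$ denote a Hermitian matrix $H$ acting on the $i$-th particle. The squeezing condition
\begin{equation}
\Big\la\Big(\sum_iH_i\Big)^2\Big\ra<\Big\la\sum_iH_i^2\Big\ra
\end{equation}
is equivalent to $\la H_1H_2\ra<0$. Conditions of this type are well-known entanglement criteria \cite{DPR07,TG09}, and we now see that they certify distillability between every pair of particles. Without the diagonal symmetry, we do not know whether NPT=DIST holds across cuts into two groups of different sizes. We leave this as an open question.
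\end{remark}

\subsection{Multiplicity-free symmetries}

Let $\pi$ be a unitary representation of a compact group $G$ on $\C^d$. Decompose the real space of Hermitian matrices into mutually orthogonal subspaces $\mathfrak m_1,\dots,\mathfrak m_r$ that are irreducible under conjugation by $\pi$. Put $S_i=\sum_TT\otimes T$, where $T$ runs over a Hilbert--Schmidt orthonormal basis of $\mathfrak m_i$.

\begin{corollary}\label{cor-group}
Suppose that the subspaces $\mathfrak m_i$ are pairwise inequivalent. A bosonic $(\pi\otimes\pi)$-invariant state $\rho$ is distillable if and only if $\Tr(\rho S_i)<0$ for some $i$.
\end{corollary}

\begin{proof}
On the Hermitian matrices, the form $p_\rho$ is represented by a real symmetric operator that commutes with the action of $G$. This operator preserves each $\mathfrak m_i$, since they are pairwise inequivalent. Its eigenspaces are invariant, so it acts on $\mathfrak m_i$ as a scalar. The scalar is $\Tr(\rho S_i)/\dim\mathfrak m_i$. Now apply condition (3) of Theorem \ref{thm-main}.
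\end{proof}

As an example, let $G=\mathcal U_k\times\mathcal U_l$ act on $\C^k\otimes\C^l$, where $2\leq k\leq l$. Write $F=F_k\otimes F_l$. Let $\omega_\pm^{(k)}$ be the normalized projections onto the symmetric and antisymmetric subspaces of $\C^k\otimes\C^k$. The invariant bosonic states are
\begin{equation}
\sigma_q=(1-q)\,\omega_+^{(k)}\otimes\omega_+^{(l)}+q\,\omega_-^{(k)}\otimes\omega_-^{(l)},\qquad0\leq q\leq1.
\end{equation}
Up to positive factors, the operators $S_i$ are
\begin{equation}
I,\quad(F_k-\tfrac1kI)\otimes I,\quad I\otimes(F_l-\tfrac1lI),\quad(F_k-\tfrac1kI)\otimes(F_l-\tfrac1lI).
\end{equation}
With $z=1-2q$, their expectations in $\sigma_q$ are $1$, $z-\frac1k$, $z-\frac1l$ and $1-\frac zk-\frac zl+\frac1{kl}$. The last number is always positive. Therefore $\sigma_q$ is distillable if and only if $q>\frac{k-1}{2k}$. For $k=l$, this recovers the distillability of the states in \cite{Wat04}, where it was proved by an iteration designed for that family.

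\appendix

\section{Proof of Corollary \ref{cor-qutrit}}\label{sec-app}

The partial transpose of \eqref{eq-qutrit} is
\begin{equation}
Q_t=\sum_{j\neq k}P_{jk}(t)|jk\ra\la jk|+\sum_{j,k}P_{jk}(t)|jj\ra\la kk|.
\end{equation}
We have $P(0)=2\,\mathbf 1\mathbf 1^T+zz^T$, where $\mathbf 1=(1,1,1)^T$ and $z=(1,0,-1)^T$. Hence $Q_0\geq0$, and the kernel of $Q_0$ is spanned by
\begin{equation}
h=|11\ra-2|22\ra+|33\ra.
\end{equation}
Since $\la h|Q_t|h\ra=-4t$, the state $\rho_t$ is NPT for $t>0$. By Theorem \ref{thm-main}, it is distillable.

For the second assertion we use a continuity argument of the kind found in \cite{DSSTT00,BR03}. First, the subspace $h^\perp$ is spanned by product vectors. Indeed, $h$ has Schmidt rank three, so an invertible local map identifies $h^\perp$ with the traceless $3\times3$ matrices. These are spanned by the traceless rank-one matrices $|i\ra\la j|$ and $(|i\ra+|j\ra)(\la i|-\la j|)$ with $i\neq j$.

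We claim that $\ker Q_0^{\otimes n}=((h^\perp)^{\otimes n})^\perp$ contains no nonzero vector of Schmidt rank at most two. This is clear for $n=1$. Let $n\geq2$, and let $\xi\in\ker Q_0^{\otimes n}$ have Schmidt rank at most two. Contract the first copy of $\xi$ with a product vector in $h^\perp$. The result lies in $\ker Q_0^{\otimes(n-1)}$ and has Schmidt rank at most two, so it is zero by induction. Such product vectors span $h^\perp$, and therefore $\xi=h\otimes\xi'$ for some $\xi'$. The Schmidt rank of $\xi$ is then three times that of $\xi'$, which forces $\xi=0$. This proves the claim.

The unit vectors of Schmidt rank at most two form a compact set. By the claim, $\la\xi|Q_0^{\otimes n}|\xi\ra$ has a strictly positive minimum on this set. The same is then true of $\la\xi|Q_t^{\otimes n}|\xi\ra$ for all sufficiently small $t$, and for these $t$ the state $\rho_t$ is not $n$-distillable. \qed

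\end{document}
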